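\documentclass[12pt, leqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\alc}{\mathbf a}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\Hom}{Hom}
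\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}

\title[Rigid quadrilaterals]{Rigid quadrilaterals and \\ the generalized triangle inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex semisimple group. The cones spanned by its nonzero tensor product
multiplicities and by its nonzero branching multiplicities are known to be cut out by
inequalities coming from Schubert calculus. We show that the inequalities can be read off
from the multiplicities themselves. A fourfold tensor product with a unique invariant
determines three weights, these weights are the coefficients of a generalized triangle
inequality, and the inequalities so obtained form a complete system. We prove this in all
types for tensor products, for branching to Levi subgroups and symmetric subgroups, and for
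products of conjugacy classes in compact groups. In the last case fusion coefficients
replace Gromov--Witten invariants. We also obtain linear inequalities among neighboring
multiplicities, one for each point of the cone.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected complex semisimple group, let $\De$ be its dominant chamber,
and let $V_\la$ be the irreducible representation of highest weight $\la$. The triples
$(\la_1,\la_2,\la_3)$ for which $V_{\la_1}\otimes V_{\la_2}\otimes V_{\la_3}$ has a nonzero
invariant span a polyhedral cone $\Ga\subset\De^3$. By the work of Kapovich, Leeb and
Millson \cite{KLM1,KLM3}, $\Ga$ is the set of side-lengths of triangles in the symmetric
space, and in the Bruhat--Tits building, of the dual group. The linear inequalities which
define it are the \emph{generalized triangle inequalities}. Haines, Kapovich and Millson
\cite{HKM} extended this picture to branching to a Levi subgroup, where ideal triangles
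take the place of triangles.

The inequalities are indexed by intersection numbers of Schubert varieties. For $SL_N$
these intersection numbers are again tensor product multiplicities, and it is enough to use
those which equal one \cite{Kl,Be1,KTW}. Thus in type $A$ the multiplicities describe their
own cone. In other types the coincidence between Schubert calculus and tensor products
disappears. Our aim is to show that the multiplicities still describe their own cone, for a
different reason.

Suppose that $V_{\la_1}\otimes V_{\la_2}\otimes V_{\la_3}\otimes V_\ka$ has a
one-dimensional space of invariants. We then call $(\la_1,\la_2,\la_3;\ka)$ a \emph{rigid
quadrilateral}. For each $i$ the invariant passes through exactly one constituent
$V_{\la_i+\al_i}$ of $V_{\la_i}\otimes V_\ka$. One should think of the three weights
$\la_i+\al_i$ as the lengths of the diagonals. Our first result is a special case of
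Theorems \ref{ineq} and \ref{complete}.

\begin{theorem}\label{intro1}
Every rigid quadrilateral gives an inequality
$$(\al_1,\si_1)+(\al_2,\si_2)+(\al_3,\si_3)\ge0$$
which holds for all $(\si_1,\si_2,\si_3)\in\Ga$. Finitely many of these inequalities, with
$\ka$ a fundamental weight, cut out $\Ga$ in $\De^3$.
\end{theorem}

A nonzero multiplicity exhibits a point of $\Ga$, so a table of multiplicities always bounds
$\Ga$ from inside. By Theorem \ref{intro1} the same table bounds $\Ga$ from outside, and the
two bounds meet. In particular, the vanishing of finitely many multiplicities near one triple
can force the vanishing of all multiplicities in an open half-space. The first assertion
extends to quadrilaterals which are not rigid, with $\al_i$ replaced by an average, and it
then becomes a linear inequality among multiplicities. All of this holds also for branching
to Levi subgroups and to symmetric subgroups.

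There is a multiplicative version. Let $G$ be simple, let $K$ be a maximal compact subgroup,
and let $\Ga_K$ be the polytope of triples of conjugacy classes in $K$ whose product contains
$1$. Define rigid quadrilaterals \emph{of level $k$} by using the level $k$ fusion product
instead of the tensor product, and let $\delta(\nu)$ denote the conformal weight of $\nu$.
The following is part of Theorem \ref{fusion}.

\begin{theorem}\label{intro2}
Every rigid quadrilateral of level $k$ gives an inequality
$$\sum_{i=1}^3(\al_i,\si_i)+d\ge0,\qquad
d=\delta(\ka)+\sum_{i=1}^3\big(\delta(\la_i)-\delta(\la_i+\al_i)\big),$$
which holds on $\Ga_K$. Finitely many of these inequalities, for various $k$, cut out
$\Ga_K$ in the product of three alcoves.
\end{theorem}

We should say what is not proved here. The main question left open in \cite{HKM} is whether,
for simply-laced groups, every lattice point of these cones which satisfies the root lattice
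condition carries a nonzero multiplicity. This saturation conjecture was proved in type $A$
in \cite{KT} and in type $D$ in \cite{O}. We have not been able to prove it in type $E$. Our
results describe the cones and constrain the multiplicities, but they do not improve any
saturation factor.

\medskip
We now compare our results with earlier work. Complete systems of inequalities in terms of
Schubert calculus were given in \cite{Kl,BeSj,KLM1} and refined in \cite{BK1,Re}. For $\Ga_K$
they were given in terms of quantum cohomology in \cite{AW,Be1,TW,BK2}. The use of vector
spaces with several filtrations goes back to Klyachko \cite{Kl} and Totaro \cite{To}. The new
step is to put such filtrations on a space of covariants, by means of the diagonals. Our
construction of rigid quadrilaterals starts from the open instability stratum, as do
\cite{Be1} and \cite{Re}. The weight argument which shows that they are rigid is modeled on
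the one used by Belkale, Kumar and Ressayre \cite{BKR} for their generalization of Fulton's
conjecture. A different link between rigid objects and $\Ga_K$, concerning vertices in type
$A$, was found by Belkale \cite{Be2}.

\medskip
The paper is organized as follows. Section \ref{notation} fixes notation, section
\ref{statements} states the results in full, and section \ref{examples} illustrates them.
Sections \ref{filtered} and \ref{covariants} prepare the proof of the inequalities, which is
given in section \ref{proof1}. Completeness is proved in section \ref{proof2}, and the
multiplicative theorem in section \ref{proof3}. Section \ref{remarks} discusses the limits of
the method.

\section{Notation and definitions}\label{notation}

\subsection{Algebra}
Let $G$ be a connected complex semisimple group, and let $(\cdot,\cdot)$ be a positive
rational multiple of the Killing form. Let $A$ be a compact group of automorphisms of $G$,
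and let $H$ be the identity component of $G^A$. Choose an $A$-stable maximal compact subgroup
$K\subset G$. Then $H$ is reductive, $K\cap H$ is a maximal compact subgroup of $H$, and the
orthogonal projection $\pr:\mathfrak g\to\mathfrak h$ is given by averaging over $A$.

Fix $n\ge2$ and groups $G_1,\dots,G_n$, each equal to $G$ or to $H$, with $G_n=H$. The main
cases are the following.
\begin{enumerate}
\item[(a)] \emph{Tensor products.} Here $A$ is trivial and all $G_i$ equal $G$.
\item[(b)] \emph{Branching to a Levi subgroup $M$.} Here $n=2$, $G_1=G$, $H=M$, and $A$ is the
compact part of the connected center of $M$, acting by conjugation.
\item[(c)] \emph{Branching to a symmetric subgroup.} Here $n=2$, $G_1=G$, and $A$ has order two.
\end{enumerate}

Choose a maximal torus $T_i\subset G_i$ which is the complexification of $T_i\cap K$, and a
Borel subgroup $B_i$ of $G_i$ containing it. The form identifies real weights of $T_i$ with
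elements of $\mathfrak t_i\cap\sqrt{-1}\,\mathfrak k$. Let $\De_i$ be the dominant chamber.
For a dominant weight $\nu$ of $G_i$ let $V_\nu$ be the irreducible $G_i$-module of highest
weight $\nu$, and let $\nu^*$ be the highest weight of its dual. For an $n$-tuple $\la$ of
dominant weights put
$$m(\la)=\dim\,(V_{\la_1}\otimes\dots\otimes V_{\la_n})^H.$$
The tuples with $m(\la)\ne0$ form a finitely generated semigroup. We let
$\Ga\subset\prod\De_i$ be the real convex cone which it spans. We will use the standard
description of $\Ga$ by moment maps (see \cite{BeSj}): $\si\in\Ga$ if and only if there are
elements $Z_i$, conjugate to $\si_i$ under $K\cap G_i$, such that
\begin{equation}\label{moment}
\pr(Z_1)+\dots+\pr(Z_n)=0 .
\end{equation}

\subsection{Steps and rigid pairs}
A finite-dimensional $G$-module $V$ is \emph{admissible} if it is isomorphic to its twist by
every $a\in A$. In cases (a) and (b) all modules are admissible.

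\begin{defn}
Let $\la$ be an $n$-tuple of dominant weights and let $V$ be admissible. Put
$$R(\la,V)=\dim\,(V_{\la_1}\otimes\dots\otimes V_{\la_n}\otimes V)^H.$$
If $\al$ is a weight of $T_i$ and $\la_i+\al$ is dominant, put
$$\pi_i(\al)=[V_{\la_i}\otimes V:V_{\la_i+\al}]\cdot m(\la_1,\dots,\la_i+\al,\dots,\la_n),$$
where the bracket denotes a multiplicity of $G_i$-modules. Otherwise put $\pi_i(\al)=0$. We
call $\al$ a \emph{step on the $i$-th side} if $\pi_i(\al)\ne0$, and we set
$$b_i(\la,V)=\sum_\al\pi_i(\al)\,\al .$$
The pair $(\la,V)$ is \emph{rigid} if $R(\la,V)=1$.
\end{defn}

For every $i$ we have $\sum_\al\pi_i(\al)=R(\la,V)$. So a rigid pair has exactly one step
$\al_i$ on each side, and $b_i=\al_i$.

In case (a), with $V=V_\ka$, the geometric Satake correspondence gives these numbers a meaning
in the building of the dual group. Consider based $(n+1)$-gons in which a side of length $\ka$
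is inserted next to the side of length $\la_i$. Their variety has $R(\la,V)$ components of the
largest possible dimension. On $\pi_i(\al)$ of them the diagonal which cuts off these two sides
generically has length $\la_i+\al$. This explains our terminology, but it is not used in the
proofs.

\subsection{Fusion}\label{fusionnotation}
Whenever we discuss fusion we assume that we are in case (a), that $G$ is simple and simply
connected, and that $n\ge3$. We normalize the form so that $(\theta,\theta)=2$ for the highest
root $\theta$. Let $\alc=\{\si\in\De:(\theta,\si)\le1\}$ be the fundamental alcove. Let $\Ga_K$
be the set of $\si\in\alc^n$ such that $1$ lies in the product of the $K$-conjugacy classes of
the elements $\exp(2\pi\sqrt{-1}\,\si_i)$. It is a rational convex polytope with nonempty
interior \cite{TW,BK2}.

Fix an integer $k\ge1$. A weight $\nu$ \emph{has level $k$} if $\nu\in k\alc$. Its conformal
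weight is
$$\delta(\nu)=\frac{(\nu,\nu+2\rho)}{2(k+h^\vee)},$$
where $\rho$ is the half-sum of the positive roots and $h^\vee$ is the dual Coxeter number. Let
$m_k(\nu_1,\dots,\nu_s)$ be the dimension of the space of genus zero conformal blocks at level
$k$. For weights $\la_1,\dots,\la_n,\ka$ of level $k$ put $R^k=m_k(\la_1,\dots,\la_n,\ka)$ and
$$\pi_i^k(\al)=m_k\big(\la_i,\ka,(\la_i+\al)^*\big)\cdot m_k(\la_1,\dots,\la_i+\al,\dots,\la_n),$$
with $\pi_i^k(\al)=0$ unless $\la_i+\al$ has level $k$. The factorization rule says that
$\sum_\al\pi^k_i(\al)=R^k$. Finally put $b_i^k=\sum_\al\pi_i^k(\al)\al$ and
\begin{equation}\label{d}
d=R^k\Big((n-2)\delta(\ka)+\sum_i\delta(\la_i)\Big)-\sum_{i,\al}\pi_i^k(\al)\,\delta(\la_i+\al).
\end{equation}

\section{Statements of results}\label{statements}

\begin{theorem}\label{ineq}
For every $\la$, every admissible $V$ and every $\si\in\Ga$,
\begin{equation}\label{main}
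\sum_{i=1}^n\big(b_i(\la,V),\si_i\big)\ge0 .
\end{equation}
\end{theorem}

Note that $\la$ is not required to lie in $\Ga$.

\begin{theorem}\label{complete}
The cone $\Ga$ is cut out in $\prod\De_i$ by the inequalities \eqref{main} attached to finitely
many rigid pairs. In cases {\rm(a)} and {\rm(b)}, with $G$ simply connected, it suffices to use
fundamental representations $V$.
\end{theorem}

We spell out case (b) in the notation of \cite{HKM}, where
$r_\mu(\la)=\dim\Hom_M(V^M_\la,V^G_\mu)$.

\begin{cor}\label{levi}
Let $\mu'$ be a $G$-dominant weight and $\la'$ an $M$-dominant weight. Then
$r_{N\mu'}(N\la')\ne0$ for some $N\ge1$ if and only if
$$\sum_\be[V^M_{\la-\be}\otimes V:V^M_\la]\;r_\mu(\la-\be)\,(\be,\la')\ \le\
\sum_\al[V^G_\mu\otimes V:V^G_{\mu+\al}]\;r_{\mu+\al}(\la)\,(\al,\mu')$$
for all $\mu$, $\la$ and $V$. It suffices to test finitely many triples $(\mu,\la,V)$, for each
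of which $V_\la^M$ occurs exactly once in $V_\mu^G\otimes V$.
\end{cor}

\begin{cor}\label{local}
{\rm (i) (Local vanishing implies global vanishing)} Suppose that $R(\la,V)\ne0$ and that, for
each $i$, all steps on the $i$-th side are at most $\be_i$ in the dominance order. Then
$m(\si)=0$ for every tuple $\si$ of dominant weights with $\sum_i(\be_i,\si_i)<0$.

{\rm (ii) (Two-sided approximation)} Let $\Ga_N^-$ be the cone spanned by the $\la$ with
$|\la|\le N$ and $m(\la)\ne0$. Let $\Ga_N^+$ be the subcone of $\prod\De_i$ defined by the
inequalities \eqref{main} with $|\la|\le N$ and $\dim V\le N$. Then
$\Ga_N^-\subset\Ga\subset\Ga_N^+$, and the three cones are equal for large $N$.
\end{cor}

For tensor products, Theorem \ref{ineq} follows by taking the trace in a stronger statement.
This statement turns each point of $\Ga$, for any $G$, into a solution of an eigenvalue problem
for Hermitian matrices.

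\begin{theorem}\label{hermitian}
In case {\rm(a)}, let $\si\in\Ga$. Then there are Hermitian matrices $Y_1,\dots,Y_n$ of size
$R(\la,V)$ such that $Y_1+\dots+Y_n$ is positive semidefinite and the eigenvalues of $Y_i$ are
the numbers $(\al,\si_i)$, where $\al$ is counted $\pi_i(\al)$ times.
\end{theorem}

\begin{theorem}\label{fusion}
In the setting of subsection \ref{fusionnotation}, every $\si\in\Ga_K$ satisfies
\begin{equation}\label{mainfusion}
\sum_{i=1}^n(b_i^k,\si_i)+d\ge0 .
\end{equation}
The polytope $\Ga_K$ is cut out in $\alc^n$ by finitely many of these inequalities, for each of
which $R^k=1$ and $\ka$ is fundamental.
\end{theorem}

\section{Examples}\label{examples}

We take $n=3$ throughout this section.

\subsection{A Horn inequality from one multiplicity}
Let $G=SL_4$, $V=\Lambda^2\CC^4$, $\la_1=\la_2=(1,1,0,0)$ and $\la_3=(2,2,2,0)$. The module
$V^{\otimes3}$ contains $V_{\la_3}^*=S^2\CC^4$ exactly once, so the pair is rigid. On each side
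the invariant passes through the adjoint representation. Hence $\al_1=\al_2=(1,0,1,0)$ and
$\al_3=(1,0,0,1)$. If three traceless Hermitian matrices with decreasingly ordered spectra
$x,y,z$ have sum zero, we obtain
$$x_1+x_3+y_1+y_3+z_1+z_4\ge0 .$$
This inequality is usually derived from the product of two hyperplane classes and a class of
codimension two on the Grassmannian of planes in $\CC^4$.

\subsection{Inequalities among Littlewood--Richardson numbers}
Now fix $\si$ and let $\la$ vary. Take $G=SL_N$, let $V=\CC^N$ have weights $e_1,\dots,e_N$, and
take $\si=(\omega_p,\omega_q,\omega_r)$ with $p+q+r=N$. Since $(e_a,\omega_p)$ is proportional
to $1-p/N$ for $a\le p$ and to $-p/N$ for $a>p$, Theorem \ref{ineq} says that
\begin{multline*}
\sum_{a\le p}m(\la_1+e_a,\la_2,\la_3)+\sum_{a\le q}m(\la_1,\la_2+e_a,\la_3)
+\sum_{a\le r}m(\la_1,\la_2,\la_3+e_a)\\ \ge\ \sum_{a=1}^Nm(\la_1+e_a,\la_2,\la_3)
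\end{multline*}
for all $\la$, where terms with a non-dominant weight are omitted. Every extremal ray of $\Ga$
gives such a family of inequalities.

\subsection{Level one}
For $G=SL_2$ and $k=1$, let all four weights equal $\omega_1$. Then $R^k=1$, $\al_i=-\omega_1$
and $\delta(\omega_1)=1/4$, so $d=1$. The inequality $\sum(\omega_1,\si_i)\le1$ says that a
spherical triangle has perimeter at most $2\pi$. For $E_7$ the minuscule weight $\omega_7$ has
$\delta(\omega_7)=3/4$ at level one, and the same computation gives $\sum(\omega_7,\si_i)\le3$.

\section{Filtered spaces}\label{filtered}

A \emph{valuation} on a finite-dimensional complex vector space $E$ is a function
$\val:E\to\RR\cup\{\infty\}$ of the form
$$\val\Big(\sum c_se_s\Big)=\min\{w_s:c_s\ne0\},$$
for some basis $(e_s)$ and some real numbers $w_s$. It is the same thing as a decreasing real
filtration of $E$. Its \emph{degree} is $\sum w_s$. Subspaces and quotients inherit valuations.

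Fix finitely many positive numbers $t_j$. A \emph{filtered space} is a vector space with one
valuation $\val_j$ for each $j$. Its degree is $\deg E=\sum t_j\deg(\val_j)$. A \emph{morphism}
is a linear map which does not decrease any of the valuations. The degree has two evident
properties:
\begin{enumerate}
\item[(D1)] $\deg E=\deg E'+\deg E/E'$ for every subspace $E'\subset E$;
\item[(D2)] if $\phi$ is a morphism defined on $E$, then $\deg(E/\ker\phi)\le\deg\phi(E)$, where
$\phi(E)$ is regarded as a subspace of the target.
\end{enumerate}
We call $E$ \emph{nonpositive} if none of its subspaces has positive degree.

\begin{lemma}\label{pullback}
Suppose that $E$ admits a family of morphisms to nonpositive spaces, and that the kernels of
these morphisms intersect in zero. Then $E$ is nonpositive.
\end{lemma}

\begin{proof}
Let $E'\subset E$ be nonzero, and choose $\phi$ in the family which does not vanish on $E'$. Put
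$E''=E'\cap\ker\phi$. By induction on the dimension, $\deg E''\le0$. By (D1) and (D2),
$\deg E'\le\deg E''+\deg\phi(E')\le0$.
\end{proof}

A Hermitian operator defines a valuation: we take an eigenbasis for $(e_s)$ and the eigenvalues
for $(w_s)$. The next lemma is standard, cf.~\cite{Kl,To}.

\begin{lemma}\label{trace}
Suppose that $E$ has a Hermitian metric, that $\val_j$ is defined by a Hermitian operator $S_j$,
and that $\sum t_jS_j=0$. Then $E$ is nonpositive.
\end{lemma}

\begin{proof}
Let $E'\subset E$. For a given $j$, choose an orthonormal basis of $E'$ adapted to the filtration
induced by $\val_j$. Every unit vector $e$ satisfies $\val_j(e)\le\langle S_je,e\rangle$. So the
degree of $\val_j$ on $E'$ is at most the trace of the compression of $S_j$ to $E'$. Multiply by
$t_j$ and sum over $j$.
\end{proof}

\section{Covariants and diagonals}\label{covariants}

Fix $\la$, $V$ and $\si\in\prod\De_i$, and put $X=\prod G_i/B_i$. A point $x=(g_iB_i)$ of $X$
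defines $n$ valuations $\val_{i,x}$ on $V^*$: we decompose $V^*$ into the spaces $g_iV^*(\be)$,
where $V^*(\be)$ is the $\be$-weight space for $T_i$, and we assign to $g_iV^*(\be)$ the value
$(\be,\si_i)$. Because $\si_i$ is dominant, $\val_{i,x}$ does not depend on the choice of $g_i$.

Consider the space of covariants
$$\C=\Hom_H(V_{\la_1}\otimes\dots\otimes V_{\la_n}\otimes V,\CC),$$
which has dimension $R(\la,V)$. Fix highest weight vectors $v_i\in V_{\la_i}$ and define
$$\ev_x:\C\to V^*,\qquad \ev_x(f)=f(g_1v_1\otimes\dots\otimes g_nv_n\otimes\,\cdot\,).$$
This map is well defined up to a scalar. By the Borel--Weil theorem, it is evaluation at $x$ under
the identification $\C=H^0(X,L_\la\otimes V^*)^H$, where $L_\la$ is the line bundle on $X$
attached to $\la$.

For each $i$, the isotypic decomposition of the $G_i$-module $V_{\la_i}\otimes V$ gives a
decomposition
$$\C=\bigoplus_\al\C_{i,\al},\qquad \dim\C_{i,\al}=\pi_i(\al).$$
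Here $\C_{i,\al}$ consists of the $f$ which factor through the isotypic component of highest
weight $\la_i+\al$. The following lemma says that the length of a diagonal determines the position
of a covariant relative to the corresponding flag. It is a form of a classical fact from
\cite{PRV}.

\begin{lemma}\label{position}
Let $f\in\C_{i,\al}$ be nonzero. Then
$$\val_{i,x}(\ev_xf)\ge-(\al,\si_i)$$
for all $x\in X$, and equality holds on a dense open subset of $X$.
\end{lemma}

\begin{proof}
Let $p:V_{\la_i}\otimes V\to I$ be the projection onto the isotypic component of highest weight
$\la_i+\al$. Suppose that $\ev_xf$ has a nonzero component in $g_iV^*(-\be)$. This means that it
is nonzero on $g_iV(\be)$, and so $p(v_i\otimes V(\be))\ne0$. Then $\la_i+\be$ is a weight of $I$,
whence $(\be,\si_i)\le(\al,\si_i)$. This proves the inequality.

The module $V_{\la_i}\otimes V$ is generated by $v_i\otimes V$ under the negative root vectors.
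Hence $I$ is generated in the same way by $p(v_i\otimes V)$, and its highest weight space is
$p(v_i\otimes V(\al))$. The $G_i$-translates of this space span $I$. For $j\ne i$ the
$G_j$-translates of $v_j$ span $V_{\la_j}$. Since $f\ne0$, there are therefore $g_1,\dots,g_n$
such that $\ev_xf$ is nonzero on $g_iV(\al)$. Equality holds at this $x$. Finally, strict
inequality is a closed condition on $x$, and $X$ is irreducible.
\end{proof}

Let $\val_i$ be the valuation on $\C$ which assigns to $\C_{i,\al}$ the value $-(\al,\si_i)$. Then
\begin{equation}\label{degC}
\deg(\val_i)=-\big(b_i(\la,V),\si_i\big),
\end{equation}
and Lemma \ref{position} shows that
\begin{equation}\label{morphism}
\val_{i,x}(\ev_xf)\ge\val_i(f)\qquad\text{for all } f\in\C,\ x\in X .
\end{equation}
The essential point is that $\val_i$ does not depend on $x$.

\section{Proofs of Theorems \ref{ineq} and \ref{hermitian}}\label{proof1}

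The projection $\pr$ is an average over $A$, so it lies in the convex hull of the compact set
$A\subset\mathrm{End}(\mathfrak g)$. By Carath\'eodory's theorem we can write
$$\pr=\sum_jt_ja_j,\qquad a_j\in A,\quad t_j>0,\quad\sum_jt_j=1,$$
with finitely many terms. Since $V$ is admissible, there are $\tilde a_j\in GL(V)$ such that
$\tilde a_jg\tilde a_j^{-1}=a_j(g)$ on $V$ for all $g\in G$. These operators commute with $H$. So
they act on $\C$ as well as on $V^*$, and $\ev_x$ intertwines the two actions.

We make $\C$ a filtered space by means of the valuations $\val_i\circ\,\tilde a_j^{-1}$, for all
pairs $(i,j)$, where the pair $(i,j)$ has coefficient $t_j$. In the same way the valuations
$\val_{i,x}\circ\,\tilde a_j^{-1}$ make $V^*$ a filtered space, which we denote by $V^*_x$. By
\eqref{morphism}, each $\ev_x:\C\to V_x^*$ is a morphism.

\begin{prop}\label{key}
If $\si\in\Ga$, then $\C$ is nonpositive.
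\end{prop}

\begin{proof}
Let $U\subset X$ be the set of $x$ for which $V_x^*$ is nonpositive. The degree of a subspace
$E\subset V_x^*$ takes finitely many values, and it is upper semicontinuous in the pair $(x,E)$
for the Zariski topology. Grassmannians are projective, so $U$ is open.

Choose $Z_i=\mathrm{Ad}(g_i)\si_i$, with $g_i\in K\cap G_i$, satisfying \eqref{moment}, and let
$x=(g_iB_i)$. Give $V^*$ a $K$-invariant Hermitian metric. Then $\val_{i,x}$ is the valuation
defined by the Hermitian operator $Z_i$. Likewise $\val_{i,x}\circ\,\tilde a_j^{-1}$ is defined by
$a_j(Z_i)$, which is Hermitian because $a_j$ preserves $K$. We have
$$\sum_{i,j}t_j\,a_j(Z_i)=\sum_i\pr(Z_i)=0 .$$
By Lemma \ref{trace}, $x\in U$. Thus $U$ is dense in $X$.

A section of $L_\la\otimes V^*$ which vanishes on $U$ is zero. So Lemma \ref{pullback} applies to
the family of morphisms $\ev_x$, $x\in U$.
\end{proof}

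\noindent\emph{Proof of Theorem \ref{ineq}.}
Composing a valuation with an automorphism does not change its degree. Since $\sum t_j=1$, formula
\eqref{degC} gives $\deg\C=-\sum_i(b_i,\si_i)$. This is at most zero by Proposition \ref{key}. \qed

\medskip
\noindent\emph{Proof of Theorem \ref{hermitian}.}
Here $A$ is trivial, and $\C$ carries just the valuations $\val_1,\dots,\val_n$. The \emph{slope}
of a nonzero filtered space is its degree divided by its dimension, and the space is \emph{stable}
if all nonzero proper subspaces have smaller slope. Refine the Harder--Narasimhan filtration of
$\C$ to a filtration with stable subquotients. Their slopes are bounded by the largest slope of a
subspace of $\C$, which is at most zero by Proposition \ref{key}.

By the theorem of Totaro and Klyachko \cite{To,Kl}, a stable space has a Hermitian metric for
which the valuations are defined by Hermitian operators $S_1,\dots,S_n$ whose sum is the slope
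times the identity. Let $Y_i$ be the direct sum of the operators $-S_i$ over all the subquotients.
Then $\sum Y_i$ is positive semidefinite. The eigenvalues of $Y_i$ are the negatives of the values
of $\val_i$ on $\C$, counted with multiplicity, as required. \qed

\section{Proofs of Theorem \ref{complete} and the corollaries}\label{proof2}

For a rational cocharacter $\xi$ of a reductive group $G'$, let $P_{G'}(\xi)$ be the parabolic
subgroup whose Lie algebra is the sum of the nonnegative eigenspaces of $\xi$. We need the
following case of the stratification theorem of Kempf, Hesselink, Kirwan and Ness; see
\cite[\S\S12--13]{Ki}.

\medskip
\noindent(S) \emph{Let $X$ be a smooth irreducible projective $H$-variety with an ample linearized
line bundle $L$, and suppose that there are no semistable points. Then there are a cocharacter
$\xi$ of $H$, a connected component $C$ of $X^\xi$ and a dense open subset $C^\circ\subset C$ with
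the following properties. The set
$$Y=\{x\in X:\lim_{t\to0}\xi(t)x\in C^\circ\}$$
is stable under $P_H(\xi)$, the map $H\times^{P_H(\xi)}Y\to X$ is an open immersion, and $\xi$
acts with positive weight on the fibers of $L^{-1}$ over $C$.}

\medskip
Fix maximal tori $T_H\subset T$ of $H$ and $G$. The roots of $G$ divide $X_*(T_H)\otimes\RR$ into
finitely many pointed cones. On each edge of this fan choose a nonzero vector $\eta$ which is an
integral weight of $T$. Let $\Sigma$ be the resulting finite set.

For $\eta\in\Sigma$ let $W_\eta$ be the irreducible $G$-module with extremal weight $\eta$, and
let $\ell_\eta\subset W_\eta$ be the line of weight $\eta$. The group $A$ fixes $\eta\in\mathfrak h$,
so $W_\eta$ and its dual are admissible.

\begin{prop}\label{separate}
Let $\si\notin\Ga$ be a tuple of regular dominant weights. Then there are $\eta\in\Sigma$, an
integer $N\ge1$ and a rigid pair $(\la,W_{N\eta}^*)$ whose steps satisfy $\sum_i(\al_i,\si_i)<0$.
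The integer $N$ can be chosen independently of $\si$.
\end{prop}

\begin{proof}
The ample line bundle $L_\si$ on $X=\prod G_i/B_i$ has no semistable points. Take $\xi$, $C$ and
$Y$ as in (S). After conjugating we may assume that $\xi\in X_*(T_H)$.

\smallskip
\noindent\emph{Step 1: the choice of $\eta$.}
Write $\xi=\sum c_\eta\eta$ with $c_\eta>0$, where $\eta$ runs over the edges of the smallest cone
of the fan which contains $\xi$. For these $\eta$ we have $P_G(\xi)\subset P_G(\eta)$. Hence
$\ell_\eta$ is stable under $P_G(\xi)$, and it is the whole eigenspace for the largest eigenvalue
of $\xi$ on $W_\eta$.

Fix $z=(g_iB_i)\in C$. We can choose $g_i$ so that the torus $g_iT_ig_i^{-1}$ contains the image
of $\xi$. This torus centralizes $\xi$, so it acts on $\ell_\eta$ with weight $(\eta,\cdot)$. Put
$\si_i'=\mathrm{Ad}(g_i)\si_i$. Then $\val_{i,z}(\ell_\eta)=(\eta,\si_i')$. The weight of $\xi$ on
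the fiber of $L_\si^{-1}$ at $z$ is $\sum_i(\xi,\si_i')$, and it is positive. So one of our $\eta$
satisfies
\begin{equation}\label{positive}
\sum_i\val_{i,z}(\ell_\eta)>0 .
\end{equation}
Every $y\in Y$ lies in the orbit of $z$ under $\prod P_{G_i}(\xi)$, and these groups preserve
$\ell_\eta$. Thus \eqref{positive} holds with $z$ replaced by any $y\in Y$.

\smallskip
\noindent\emph{Step 2: the covariant.}
By (S), the formula $hy\mapsto h\ell_\eta$ defines an $H$-equivariant morphism from the dense open
set $HY$ to $\PP(W_\eta)$. Since $X$ is smooth, this rational map is given by an $H$-linearized
line bundle $L$ on $X$ and an invariant section $f$ of $L\otimes W_\eta$ whose zero set has
codimension at least two. The section $f$ has no zeros on $HY$.

There is an integer $N\ge1$ such that the $N$-th power of every line bundle on $X$ admits a
$\prod G_i$-linearization. Replace $\eta$ by $N\eta$. This replaces $L$ by $L^N$ and preserves
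\eqref{positive}. Two $H$-linearizations of a line bundle differ by a character of $H$, and
$G_n=H$. So now $L=L_\la$, as an $H$-linearized bundle, for some tuple of weights $\la$. These
weights are dominant because $f\ne0$. Putting $V=W_\eta^*$, we have $f\in\C$.

\smallskip
\noindent\emph{Step 3: rigidity.}
Let $f'\in\C$. Over $Y$, the section $f$ identifies $L^{-1}$ with the constant bundle $\ell_\eta$,
equivariantly for $\xi$. So $f'$ restricts to a $\xi$-equivariant morphism
$$\phi:Y\to\Hom(\ell_\eta,W_\eta).$$
All weights of $\xi$ on the target are negative, except on the line $\Hom(\ell_\eta,\ell_\eta)$.
For $y\in Y$ the limit of $\xi(t)y$ as $t\to0$ exists in $Y$, and so the limit of $\xi(t)\phi(y)$
exists. Therefore $\phi(y)\in\Hom(\ell_\eta,\ell_\eta)$.

By $H$-invariance, $f'=uf$ on $HY$ for some rational function $u$. Since $f$ vanishes on no
divisor, $u$ has no poles, and so it is constant. Hence $R(\la,V)=1$.

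\smallskip
\noindent\emph{Step 4: the steps.}
Let $\al_1,\dots,\al_n$ be the steps of $(\la,V)$. For general $x=hy$, Lemma \ref{position} gives
$$-(\al_i,\si_i)=\val_{i,x}(\ev_xf)=\val_{i,y}(\ell_\eta).$$
By Step 1 the sum of these numbers is positive.
\end{proof}

\noindent\emph{Proof of Theorem \ref{complete}.}
Consider all rigid pairs $(\la,W^*_{N\eta})$ with $\eta\in\Sigma$. Their steps are weights of
finitely many modules, so they give only finitely many distinct inequalities. Let $\Ga'$ be the
rational polyhedral cone which these cut out in $\prod\De_i$. By Theorem \ref{ineq},
$\Ga\subset\Ga'$. By Proposition \ref{separate}, every regular rational point of $\Ga'$ lies in
$\Ga$.

It remains to see that $\Ga$ contains a regular point. For then the regular rational points are
dense in $\Ga'$, and $\Ga$ is closed. Let $i<n$ and let $\nu$ be a regular dominant weight of
$G_i$. Choose a Borel subgroup of $G_i$ which contains $B_n$. The line which it fixes in $V_\nu$
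has stabilizer $B_n$ in $H$. So this line generates an irreducible $H$-module whose highest weight
$\nu'$ is regular. The tuple with entries $\nu$ and $\nu'^*$ in positions $i$ and $n$, and zeros
elsewhere, lies in $\Ga$. The sum of these tuples over $i<n$ is regular.

In cases (a) and (b), with $G$ simply connected, we have $T_H=T$. So we may take $\Sigma$ to
consist of the Weyl conjugates of the fundamental weights. The derived group of each $G_i$ is
simply connected, so we may take $N=1$. \qed

\medskip
\noindent\emph{Proof of Corollary \ref{levi}.}
We have $r_\mu(\la)=m(\mu,\la^*)$, where the dual is taken for $M$. If we write
$\la^*+\al=(\la-\be)^*$, then
$$\pi_2(\al)=[V^M_{\la-\be}\otimes V:V^M_\la]\;r_\mu(\la-\be),\qquad(\al,\la'^*)=-(\be,\la').$$
Thus the stated inequality is \eqref{main} for $\si=(\mu',\la'^*)$. A lattice point lies in $\Ga$
if and only if $m$ is nonzero at one of its positive multiples. Now apply Theorems \ref{ineq} and
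\ref{complete}. \qed

\medskip
\noindent\emph{Proof of Corollary \ref{local}.}
(i) Since $\si_i$ is dominant, $(b_i,\si_i)\le R(\la,V)\,(\be_i,\si_i)$. So $\si$ violates
\eqref{main}, and $\si\notin\Ga$.

(ii) The inclusions follow from the definition of $\Ga$ and from Theorem \ref{ineq}. For large $N$
the first is an equality by finite generation, and the second by Theorem \ref{complete}. \qed

\section{Proof of Theorem \ref{fusion}}\label{proof3}

We run the same argument over $\PP^1$. Fix distinct points $z_1,\dots,z_n\in\CC$. Put $V=V_\ka$
and keep the notation of section \ref{covariants}. The weight $\ka$ will be placed at a moving
point $y\in\PP^1$.

\subsection{Filtered bundles}
A \emph{filtered bundle} is a vector bundle $\E$ on $\PP^1$ together with a function $\val_i$ on
its formal sections at each $z_i$, of the form
$$\val_i\Big(\sum h_se_s\Big)=\min_s\big(\ord_{z_i}h_s+w_{i,s}\big),$$
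for some formal frame $(e_s)$ and some real numbers $w_{i,s}$. Its \emph{filtered degree} is
$\deg\E+\sum_{i,s}w_{i,s}$. A morphism is a map of sheaves which does not decrease any $\val_i$.

The filtered degree depends only on the generic fiber of $\E$ and on its valuations at the points
of $\PP^1$. Subspaces and quotients of the generic fiber inherit such valuations, and we use these
to define the filtered degrees of subbundles and quotient bundles. Properties (D1) and (D2) hold,
where $\phi(E)$ now means the subbundle generated by the image. Hence so does Lemma
\ref{pullback}.

For $x\in X$, let $\E_x$ be the trivial bundle with fiber $V^*$, filtered by
$$\val_i\Big(\sum_s(y-z_i)^su_s\Big)=\min_s\big(s+\val_{i,x}(u_s)\big).$$

\subsection{Parabolic bundles}
Let $\M$ be the stack of $G$-bundles on $\PP^1$ with Borel reductions at $z_1,\dots,z_n$. It is
smooth and irreducible, and the locus where the bundle is trivial is the open substack $[X/G]$.
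Let $\si$ be a rational point in the interior of $\alc^n$. It defines a notion of semistability on
$\M$. We use three known facts.

\medskip
\noindent(P1) \emph{We have $\si\in\Ga_K$ if and only if $\M$ has semistable points. In that case
$\E_x$ is nonpositive for all $x$ in a dense open subset of $X$.}

The first assertion is proved in \cite{TW}, where the points of $\M$ are identified with
equivariant $G$-bundles on a ramified cover of $\PP^1$. Under this identification $\E_x$ becomes
the vector bundle associated with $V^*$. When the $G$-bundle is semistable, that vector bundle is
semistable of degree zero \cite{RR}. This gives the second assertion.

\medskip
\noindent(P2) \emph{If $\M$ has no semistable points, then there are a dense open substack
$\M^\circ$, a dominant cocharacter $\xi$, and a reduction to $P_G(\xi)$ of the universal bundle on
$\M^\circ\times\PP^1$, with the following properties. The degeneration along $\xi$ of any point of
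$\M^\circ$ to its Levi bundle stays in $\M^\circ$. For some fundamental weight $\eta$ with
$P_G(\xi)\subset P_G(\eta)$, the line subbundle defined by $\ell_\eta\subset W_\eta$ has positive
parabolic degree.}

Here $\M^\circ$ is the open Harder--Narasimhan stratum, and the reduction is the canonical one;
see \cite{TW,HS}. At a point $x\in X$, the parabolic degree of the line subbundle $\N$ is by
definition $\deg\N+\sum_i\val_{i,x}(\N_{z_i})$.

\medskip
\noindent(P3) \emph{The line bundles on $\M$ are the bundles $\LL(k,\la)$, where $k$ is an integer
and $\la$ is a tuple of weights. Let $y\ne z_i$, and let $\mathcal V_y$ be the vector bundle on
$\M$ associated with $V_\ka^*$ and the fiber at $y$ of the universal bundle. Then
$H^0(\M,\LL(k,\la)\otimes\mathcal V_y)$ vanishes unless $\la_1,\dots,\la_n,\ka$ have level $k$. If
they do, restriction to $[X/G]$ identifies it with the space of conformal blocks
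$\F_y\subset\C$.}

This is the theorem of Laszlo and Sorger \cite{LS}, applied to $\M$ and to the stack with one more
marked point.

\subsection{The bundle of conformal blocks}
Let $\la_1,\dots,\la_n,\ka$ have level $k$. For a weight $\nu$ of level $k$ let
$\mathcal H_\nu=\bigoplus_{s\ge0}\mathcal H_\nu(s)$ be the integrable highest weight module with
$\mathcal H_\nu(0)=V_\nu$. A conformal block is a functional on a tensor product of such modules,
and in genus zero it is determined by its restriction to degree zero. This gives the inclusion
$\F_y\subset\C$ used above. We need two facts from \cite{TUY}; see also \cite[\S\S2--3]{Fa}.

\medskip
\noindent(B1) \emph{The spaces $\F_y$ form a subbundle of rank $R^k$ of the trivial bundle with
fiber $\C$. It is preserved by the Knizhnik--Zamolodchikov connection
$$\nabla=\mathrm d-\frac1{k+h^\vee}\sum_i\Omega_i\,\frac{\mathrm dy}{y-z_i},$$
where $\Omega_i$ is the Casimir tensor acting on $V_{\la_i}\otimes V$.}

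We let $\F$ be the unique extension of this subbundle to a subbundle over all of $\PP^1$.

\medskip
\noindent(B2) (Sewing) \emph{Let $\nu=\la_i+\al$ have level $k$. Let $\phi$ be a block for
$(\la_i,\ka,\nu^*)$ at $(0,1,\infty)$, and let $\psi$ be a block for $(\la_1,\dots,\nu,\dots,\la_n)$
at $(z_1,\dots,z_n)$. Let $f_s\in\C$ be obtained by contracting $\phi$ with $\psi$ over the dual
spaces $\mathcal H_{\nu^*}(s)$ and $\mathcal H_\nu(s)$. Then $f=\sum_s(y-z_i)^sf_s$ is a formal
section of $\F$ at $z_i$.}

\medskip
The constant term $f_0$ lies in $\C_{i,\al}$. The map $\phi\otimes\psi\mapsto f_0$ is injective,
because $\phi$ and $\psi$ are determined by their restrictions to degree zero. Let $\al$ vary, and
let $\phi$ and $\psi$ run over bases. Since $\sum_\al\pi_i^k(\al)=R^k$, the sections $f$ form a
formal frame of $\F$ at $z_i$. We make $\F$ a filtered bundle by assigning to each $f$ the value
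$-(\al,\si_i)$.

\begin{lemma}\label{degree}
The degree of $\F$ is $-d$. Its filtered degree is $-d-\sum_i(b_i^k,\si_i)$.
\end{lemma}

\begin{proof}
This is the residue computation of \cite{Fa}. The connection $\nabla$ on $\F$ has logarithmic
poles at $z_1,\dots,z_n$ and $\infty$, and $\deg\F$ is minus the sum of the traces of the
residues. The residue at $z_i$ acts on $\C_{i,\al}$ by the scalar
$\delta(\la_i)+\delta(\ka)-\delta(\la_i+\al)$. The fiber $\F_{z_i}$ is the direct sum of its
intersections with the $\C_{i,\al}$, and these have dimensions $\pi_i^k(\al)$. On $\C$ we have
$\sum_i\Omega_i=-(\ka,\ka+2\rho)$, so the residue at $\infty$ is the scalar $-2\delta(\ka)$. The
sum of the traces is therefore the number \eqref{d}. The second assertion follows from the first.
\end{proof}

\begin{lemma}\label{evaluation}
For $\si\in\alc^n$ and $x\in X$, the map $\ev_x:\F\to\E_x$ is a morphism of filtered bundles.
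\end{lemma}

\begin{proof}
Let $f$ be as in (B2). It suffices to show that
$$\val_{i,x}(\ev_xf_s)\ge-(\al,\si_i)-s\qquad\text{for all } s.$$
Suppose that $\ev_xf_s$ is nonzero on $g_iV(\be)$. Since $\phi$ is $G$-invariant, $\la_i+\be$ is
then a weight of $\mathcal H_\nu(s)$. Such a weight is the sum of a weight of $V_\nu$ and at most
$s$ roots. Every root takes a value at most $1$ on $\si_i\in\alc$. Hence
$(\be,\si_i)\le(\al,\si_i)+s$.
\end{proof}

\subsection{The inequalities hold}
The polytope $\Ga_K$ has nonempty interior. So it is enough to prove \eqref{mainfusion} for
rational $\si\in\Ga_K$ in the interior of $\alc^n$. By (P1), Lemma \ref{evaluation} and Lemma
\ref{pullback}, the filtered bundle $\F$ is nonpositive. Now apply Lemma \ref{degree}.

\subsection{The inequalities suffice}
Let $\si\notin\Ga_K$ be a rational point in the interior of $\alc^n$. Take $\M^\circ$, $\xi$ and
$\eta$ as in (P2), and put $\ka=\eta^*$, so that $V^*=W_\eta$. Let $\mathcal V$ be the vector
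bundle on $\M\times\PP^1$ associated with $V^*$. The reduction defines a line subbundle $\N$ of
$\mathcal V$ over $\M^\circ\times\PP^1$. Its saturation in $\mathcal V$ is a reflexive sheaf of
rank one on a smooth stack, hence a line bundle. By (P3) it has the form
$\LL(k,\la)^{-1}\boxtimes\OO(-e)$. Its inclusion in $\mathcal V$ is a section
$$f\in H^0\big(\M\times\PP^1,\,(\LL(k,\la)\boxtimes\OO(e))\otimes\mathcal V\big)$$
which vanishes only in codimension at least two, and nowhere on $\M^\circ\times\PP^1$. By (P3) the
weights $\la_i$ and $\ka$ have level $k$, and $f_y\in\F_y$ for $y\ne z_i$. Since $\ka\ne0$ we have
$k\ge1$.

We claim that $R^k=1$. Choose $y$ general, so that $f_y$ vanishes on no divisor of $\M$. Let
$f'\in\F_y$, and view it over $\M^\circ$ as a homomorphism $\N_y\to\mathcal V_y$. By (P2), each
point of $\M^\circ$ extends to a map $[\mathbb A^1/\Gm]\to\M^\circ$, given by degeneration along
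$\xi$. Vector bundles on $[\mathbb A^1/\Gm]$ are vector spaces with an integer filtration, and
their homomorphisms are the maps which respect the filtrations. The pullback of $\mathcal V_y$ is
$W_\eta$ with the filtration defined by $\xi$, and the pullback of $\N_y$ is its deepest step
$\ell_\eta$. Therefore $f'$ maps $\N_y$ into itself. So $f'=uf_y$ for a rational function $u$ on
$\M$ without poles. Such a function is constant, as one sees by restricting it to $X$. This proves
the claim.

For every $y\in\PP^1$ the restriction of $f_y$ to $X$ is nonzero. Thus $f$ gives a nowhere
vanishing section of the line bundle $\F\otimes\OO(e)$, and $e=d$ by Lemma \ref{degree}. Moreover
$f_{z_i}$ spans $\F_{z_i}\subset\C_{i,\al_i}$, where $\al_i=b_i^k$. By Lemma \ref{position}, at a
general $x\in X$ we have $\val_{i,x}(\N_{z_i})=-(\al_i,\si_i)$. The parabolic degree of $\N$ at $x$
is therefore
$$-d-\sum_i(\al_i,\si_i).$$
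It is positive by (P2), so $\si$ violates \eqref{mainfusion}.

Only finitely many inequalities arise in this way. Indeed the $\al_i$ are weights of fundamental
representations, and $d$ is an integer with $0\le d<-\sum_i(\al_i,\si_i)$. (We have $d\ge0$ because
$\F$ is a subbundle of a trivial bundle.) The polytope which these inequalities cut out in
$\alc^n$ contains $\Ga_K$, so it has nonempty interior. We have just shown that its interior
rational points lie in $\Ga_K$. Hence it equals $\Ga_K$. \qed

\section{Remarks on the hypotheses and on saturation}\label{remarks}

\begin{Remark}
Admissibility cannot be dropped from Theorem \ref{ineq}. Let $G=SL_3$, $H=SO_3$, $V=\CC^3$,
$V_{\la_1}=V^*$ and $\la_2=0$. This pair is rigid, and $\al_1$ is the lowest weight of $V$. The
point $\si=(2\omega_1,0)$ lies in $\Ga$, because $S^2\CC^3$ has an $H$-invariant, but
$(\al_1,\si_1)<0$.
\end{Remark}

\begin{Remark}
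Theorem \ref{fusion} can also be read as a lower bound for the degree of a bundle of conformal
blocks:
$$d\ \ge\ \max_{\si\in\Ga_K}\Big(-\sum_i(b_i^k,\si_i)\Big).$$
Taking $\si=0$ recovers the nonnegativity of $d$, which is known from \cite{Fa}. Equality holds
for the rigid data which define facets of $\Ga_K$.
\end{Remark}

\begin{Remark}
By Theorem \ref{complete}, the saturation conjecture for a simply-laced group is equivalent to a
statement in which no dilation appears: if $\si$ satisfies the root lattice condition and
$m(\si)=0$, then some rigid pair has steps with $\sum_i(\al_i,\si_i)<0$. Our construction of such a
pair starts from the absence of semistable points, that is, from the vanishing of $m(N\si)$ for
all $N$. We do not know how to construct one from the vanishing of $m(\si)$ alone.
\end{Remark}

\end{document}
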